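\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diag}{diag}\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Rt}{\tilde R}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Almost K\"ahler structures with non-negative Ricci curvature]
{On the geometry of almost K\"ahler structures with non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle a question raised recently by Nguyen, Ning and Pusey-Nazzaro: the blow-up of $\CP^2$ at nine or more points carries no strictly almost K\"ahler metric of non-negative Ricci curvature. More precisely, a compact symplectic four-manifold has such a compatible metric if and only if it is diffeomorphic to a del Pezzo surface. It follows that a symplectic form on a compact four-manifold admits a compatible metric of positive, or of non-negative, Ricci curvature exactly when it admits a K\"ahler one. We also prove a sharp lower bound for the Chern number $c_1^2[\omega]^{n-2}$ of a compact almost K\"ahler manifold with non-negative Ricci curvature in any dimension $2n$.
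\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An almost Hermitian manifold $(M,g,J)$ is \emph{almost K\"ahler} if its fundamental form $\omega=g(J\cdot,\cdot)$ is closed. The metric $g$ is then said to be \emph{compatible} with the symplectic form $\omega$. The structure is K\"ahler when $J$ is integrable and \emph{strictly} almost K\"ahler otherwise. Every symplectic form has compatible metrics, and one would like to know which curvature properties they can have.

Goldberg~\cite{Go} conjectured that compact almost K\"ahler Einstein manifolds are K\"ahler, and Sekigawa~\cite{Se} proved this when the scalar curvature is non-negative. In dimension four, Dr\u aghici~\cite{Dr1} obtained the same conclusion for non-negative scalar curvature and $J$-invariant Ricci tensor. Kirchberg~\cite{Ki} treated non-negative Ricci tensors whose covariant derivatives are $J$-invariant. See~\cite{AD} for a survey. Each of these results assumes a differential equation for the metric.

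Nguyen, Ning and Pusey-Nazzaro~\cite{NNP} recently studied the inequality $\Ric\ge0$ on its own. They show that a compact almost K\"ahler four-manifold with $\Ric\ge0$ is K\"ahler unless it is diffeomorphic to $S^2\times S^2$ or to one of
\[
X_k=\CP^2\#k\overline{\CP}{}^2,\qquad k\ge0 .
\]
The manifolds $S^2\times S^2$ and $X_0,\dots,X_8$ underlie the \emph{del Pezzo surfaces}. On these they obtain strictly almost K\"ahler examples by perturbing K\"ahler metrics. They leave open whether there are examples on $X_k$ for $k\ge9$ \cite[Section 4.1]{NNP}. There is no purely Riemannian obstruction, since every $X_k$ has metrics of positive Ricci curvature by Sha and Yang~\cite{SY}.

In the present paper we answer this question in the negative.

\begin{main}
A compact almost K\"ahler four-manifold with non-negative Ricci curvature is K\"ahler or is diffeomorphic to a del Pezzo surface.
\end{main}

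This completes the classification begun in~\cite{NNP} and leads to

\begin{co}\label{c1}
For a compact symplectic four-manifold $(M,\omega)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\omega$ has a compatible strictly almost K\"ahler metric with $\Ric\ge0$;
\item[(b)] $\omega$ has a compatible metric with $\Ric>0$;
\item[(c)] $\omega$ has a compatible K\"ahler metric with $\Ric>0$;
\item[(d)] $M$ is diffeomorphic to a del Pezzo surface.
\end{enumerate}
\end{co}

\begin{co}\label{c2}
A symplectic form on a compact four-manifold has a compatible metric with $\Ric\ge0$ if and only if it has a compatible K\"ahler metric with $\Ric\ge0$. The manifold $X_k$ carries an almost K\"ahler metric with $\Ric\ge0$ if and only if $k\le9$, and on $X_9$ every such metric is K\"ahler.
\end{co}

Part of the argument works in all dimensions. Theorem~\ref{ineq} shows that $\Ric\ge\lambda g$ with $\lambda\ge0$ implies $4\pi^2c_1^2[\omega]^{n-2}\ge\lambda^2[\omega]^n$. In dimension four this extends the sharp volume bound for K\"ahler metrics of positive Ricci curvature (see~\cite{Zh}) to the almost K\"ahler case. Our integrability result for $\lambda=0$ is confined to dimension four.

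The method is modelled on the work of Cleyton and Ivanov on closed $G_2$-structures~\cite{CI}, which has an almost K\"ahler precedent in~\cite{Se}. They wedge Chern--Weil four-forms with the closed fundamental form. By comparing the canonical connection with the Levi-Civita connection, they reduce the integrand to the Ricci tensor and the torsion, and an algebraic property of the torsion controls the quartic term. We apply this scheme to the square of the first Chern form. The algebraic property needed here is Heron's formula for the area of a triangle.

The pointwise curvature identities of Section~\ref{s3} are known~\cite{Gr,AD}, and Dr\u aghici~\cite{Dr2} has used the first Chern form to obstruct compatible Einstein metrics. In dimension four these identities quickly exclude $k\ge10$. Most of the work concerns the limiting case $k=9$, where a metric with $\Ric\ge0$ exists but is not subject to any elliptic equation. We deduce the Main Theorem from Theorem~\ref{lim}, which treats this case. Its proof constructs an anti-self-dual harmonic form on the set where the Nijenhuis tensor is non-zero and then extends it to the whole manifold. Such opposite almost K\"ahler structures were used, for $J$-invariant Ricci tensor, by Apostolov, Armstrong and Dr\u aghici~\cite{AAD}.

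\section{General properties of almost K\"ahler structures}

Manifolds are connected and without boundary, and all structures are smooth. Let $(M,g,J,\omega)$ be almost K\"ahler of dimension $2n\ge4$, with Levi-Civita connection $\nabla$. We extend tensors complex linearly. Let $e_1,\dots,e_n$ be a local frame of $T^{1,0}$ with $g(e_i,\bar e_j)=\delta_{ij}$ and let $\theta^i$ be the dual coframe. Repeated indices are summed, and a barred index refers to $\bar e_i$. Thus
\[
\omega=\ii\,\theta^j\wedge\bar\theta^j,\qquad dV=\omega^n/n! .
\]

\begin{defn}
The \emph{canonical connection} is $D=\nabla-\xi$, where $\xi_X=\frac12J\nabla_XJ$.
\end{defn}

The connection $D$ preserves $g$ and $J$, while $\xi_X$ is skew-symmetric and anticommutes with $J$. We have $(\nabla_X\omega)(e_i,\bar e_j)=0$ and $(\nabla_X\omega)(e_i,e_j)=2\ii\,g(\xi_Xe_i,e_j)$. Hence $d\omega=0$ says that $\xi_{\bar e_k}e_i=0$ and that
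\begin{equation}\label{N}
\xi_{e_k}e_i=N_{kij}\bar e_j,\qquad N_{kij}=-N_{kji},\qquad N_{kij}+N_{ijk}+N_{jki}=0 .
\end{equation}
The torsion $T(X,Y)=\xi_YX-\xi_XY$ of $D$ is therefore
\begin{equation}\label{T}
T(e_i,e_j)=N_{kij}\bar e_k,\qquad T(e_i,\bar e_j)=0 .
\end{equation}
Up to a constant factor $N$ is the Nijenhuis tensor, and the structure is K\"ahler exactly when $N=0$. We put $|N|^2=N_{kij}\overline{N_{kij}}$.

A real two-form can be written as $\alpha=\ii H_{j\bar k}\theta^j\wedge\bar\theta^k+\alpha''$, where $H$ is a Hermitian matrix and $\alpha''$ has type $(2,0)+(0,2)$. The pointwise Hodge--Riemann relations give
\begin{equation}\label{HR}
\alpha\wedge\alpha\wedge\frac{\omega^{n-2}}{(n-2)!}=\bigl(q(H)+|\alpha''|^2\bigr)dV,\qquad q(H)=(\tr H)^2-|H|^2,
\end{equation}
where $|H|^2=\tr H^2$. The quadratic form $q$ is non-negative on the cone
\[
\mathcal C=\{H:\ |H|\le\tr H\}.
\]
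This cone contains the positive semi-definite matrices, and by the triangle inequality it is closed under addition. For $n=2$ we have $q(H)=2\det H$.

\section{Ricci tensors on an almost K\"ahler manifold}\label{s3}

Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and let $\Rt$ be the curvature of $D$. We write $R_{ijkl}=g(R(e_i,e_j)e_k,e_l)$, and similarly for barred indices. Then
\[
R(X,Y)=\Rt(X,Y)+[\xi_X,\xi_Y]+(D_X\xi)_Y-(D_Y\xi)_X+\xi_{T(X,Y)} .
\]
The first two terms on the right commute with $J$, and the others anticommute with it. Using \eqref{N} and \eqref{T} we obtain
\begin{gather}
R_{\bar a\bar bij}=\overline{N_{kab}}N_{kij},\qquad R_{\bar lkij}=D_{\bar l}N_{kij},\label{R1}\\
\Rt_{l\bar mi\bar j}=R_{l\bar mi\bar j}-N_{lis}\overline{N_{mjs}},\qquad \Rt_{lmi\bar j}=R_{lmi\bar j}.\label{R2}
\end{gather}

\begin{defn}
The \emph{Chern--Ricci form} is $\gamma(X,Y)=\ii\,g(\Rt(X,Y)e_l,\bar e_l)$.
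\end{defn}

This is a closed real two-form representing $2\pi c_1$. It is related to the Riemannian Ricci tensor as follows.

\begin{pro}\label{ric}
Let $r=(\Ric(e_i,\bar e_j))$ and let $K$ be the Hermitian matrix
\begin{equation}\label{K}
K_{i\bar j}=2N_{kil}\overline{N_{kjl}}-N_{ikl}\overline{N_{jkl}} .
\end{equation}
Then
\begin{gather}
\gamma(e_i,\bar e_j)=\ii\,(r_{i\bar j}+K_{i\bar j}),\qquad \gamma(e_i,e_j)=-\ii\,D_{\bar l}N_{lij},\label{gam}\\
\Ric(e_i,e_j)=D_{\bar l}N_{ijl}+D_{\bar l}N_{jil}.\label{ric20}
\end{gather}
\end{pro}

\begin{proof}
Put $A_{i\bar j}=N_{kil}\overline{N_{kjl}}$. By \eqref{R1} and the pair symmetry of $R$ we have $R_{li\bar l\bar j}=A_{i\bar j}$. The first Bianchi identity gives
\[
R_{\bar li\bar jl}=R_{i\bar ll\bar j}=R_{l\bar li\bar j}-A_{i\bar j}.
\]
Hence
\[
r_{i\bar j}=R_{li\bar j\bar l}+R_{\bar li\bar jl}=R_{i\bar jl\bar l}-2A_{i\bar j}.
\]
The trace of the first equation in \eqref{R2} now yields the first equation in \eqref{gam}. The second follows from $\Rt_{ijl\bar l}=R_{ijl\bar l}=-R_{\bar llij}$ and \eqref{R1}. Finally,
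\[
\Ric(e_i,e_j)=R_{\bar lijl}+R_{lij\bar l}=R_{\bar lijl}+R_{\bar ljil},
\]
which gives \eqref{ric20}.
\end{proof}

For $n\ge3$ the matrix $K$ may have a negative eigenvalue. It is controlled by the following algebraic fact.

\begin{lem}\label{heron}
We have $\tr K=|N|^2$ and $K\in\mathcal C$.
\end{lem}

\begin{proof}
The trace is read off from \eqref{K}. Choose a frame in which $K$ is diagonal. Group the components of $N$ according to the set of their indices. This writes the vector $(K_{1\bar1},\dots,K_{n\bar n})$ as a sum of one vector for each set of two or three indices. It suffices to show that the length of each summand is at most the sum of its entries. No summation convention is used in the rest of this proof.

The set $\{a,b\}$ contributes $2|N_{bab}|^2$ in place $a$ and $2|N_{aab}|^2$ in place $b$, so the claim is clear.

For the set $\{a,b,c\}$ put $x=|N_{abc}|$, $y=|N_{bca}|$ and $z=|N_{cab}|$. The contributions in places $a,b,c$ are twice
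\[
v_1=y^2+z^2-x^2,\qquad v_2=z^2+x^2-y^2,\qquad v_3=x^2+y^2-z^2 .
\]
Their sum is non-negative, and
\[
\Bigl(\sum v_i\Bigr)^2-\sum v_i^2=2(x+y+z)(y+z-x)(z+x-y)(x+y-z).
\]
By the cyclic identity in \eqref{N}, the numbers $x,y,z$ are the sides of a possibly degenerate triangle in $\mathbb C$. The right hand side is $32$ times the square of its area.
\end{proof}

\section{An integral formula on almost K\"ahler manifolds}

Apply \eqref{HR} to the closed form $\gamma-\lambda\omega$ and use Proposition~\ref{ric}. Since $\omega$ is closed, Stokes' theorem gives

\begin{pro}
On a compact almost K\"ahler manifold we have, for every $\lambda\in\mathbb R$,
\begin{equation}\label{int}
\frac{(2\pi c_1-\lambda[\omega])^2[\omega]^{n-2}}{(n-2)!}=\int_M\bigl(q(r-\lambda I+K)+|\gamma''|^2\bigr)\,dV .
\end{equation}
\end{pro}

\begin{thm}\label{ineq}
Let $M$ be a compact almost K\"ahler manifold of dimension $2n\ge4$ with $\Ric\ge\lambda g$ for a constant $\lambda\ge0$. Then
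\[
(2\pi c_1-\lambda[\omega])^2[\omega]^{n-2}\ge0,\qquad 4\pi^2c_1^2[\omega]^{n-2}\ge\lambda^2[\omega]^n .
\]
If $\lambda>0$, the second inequality is an equality if and only if $M$ is K\"ahler and $\Ric=\lambda g$.
\end{thm}

\begin{proof}
The matrix $r-\lambda I$ is positive semi-definite, so $H=r-\lambda I+K$ lies in $\mathcal C$ by Lemma~\ref{heron}. The first inequality follows from \eqref{int}. For the second, use \eqref{int} with $0$ in place of $\lambda$, together with
\[
q(r+K)=q(H)+2\lambda(n-1)\tr H+\lambda^2n(n-1).
\]
If $\lambda>0$, equality forces $\tr(r-\lambda I)+|N|^2=0$. Then $N=0$, and the semi-definite tensor $\Ric-\lambda g$ has zero trace and so vanishes. Conversely, on a K\"ahler manifold with $\Ric=\lambda g$ we have $\gamma=\lambda\omega$.
\end{proof}

\begin{rem}
Let $k\ge10$ and $n\ge3$. Give $X_k\times\CP^{n-2}$ a K\"ahler form $\omega_t=\omega_X+t\omega_{FS}$. The number $c_1^2[\omega_t]^{n-2}$ is a polynomial in $t$ whose leading coefficient is a positive multiple of $9-k$. So for large $t$ no metric compatible with $\omega_t$ has $\Ric\ge0$, although the manifold has metrics with $\Ric>0$.
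\end{rem}

\section{The limiting case in dimension four}

This section is devoted to the proof of

\begin{thm}\label{lim}
Let $M$ be a compact almost K\"ahler four-manifold with $\Ric\ge\lambda g$ for a constant $\lambda\ge0$. If $(2\pi c_1-\lambda[\omega])^2=0$, then $M$ is K\"ahler.
\end{thm}

Throughout the section we assume the hypotheses of the theorem and suppose that the open set $U=\{N\ne0\}$ is not empty.

On $U$ the linear form $X\mapsto N(X,e_1,e_2)$ on $T^{1,0}$ is non-zero. Its kernel is a line bundle $L_2$, independent of the frame. Let $L_1$ be its orthogonal complement. We use local frames with $e_j\in L_j$. After changing the phase of $e_2$ we have
\[
N_{212}=0,\qquad N_{112}=f>0,
\]
where $f^2=\frac12|N|^2$ is smooth on all of $M$. Write
\[
De_1=\ii\alpha_1e_1+\Gamma e_2,\qquad De_2=-\bar\Gamma e_1+\ii\alpha_2e_2,
\]
with real one-forms $\alpha_1,\alpha_2$ and a complex one-form $\Gamma$. The two-forms $d\alpha_j$ do not depend on the choice of phases, and $\ii\,d\alpha_j$ is the curvature of the connection induced on $L_j$. The diagonal entries of $\Rt$ are
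\begin{equation}\label{diagR}
\ii\,d\alpha_1-\bar\Gamma\wedge\Gamma\quad\text{and}\quad\ii\,d\alpha_2-\Gamma\wedge\bar\Gamma,
\qquad\text{so}\quad\gamma=-d\alpha_1-d\alpha_2 .
\end{equation}
The covariant derivative of $N$ has components
\begin{equation}\label{DN}
DN_{112}=df-\ii(2\alpha_1+\alpha_2)f,\qquad DN_{212}=\bar\Gamma f .
\end{equation}
By \eqref{T} the torsion has no component along $e_2$. Hence
\begin{equation}\label{str}
d\theta^2=-\Gamma\wedge\theta^1-\ii\alpha_2\wedge\theta^2 .
\end{equation}
Put $\omega_2=\ii\,\theta^2\wedge\bar\theta^2$ and $\ell=\log f$. For a function $u$ let $d^cu=\ii(\bar\partial u-\partial u)$. Since $d^cu\wedge\omega=*du$ and $d\omega=0$, we have $dd^cu\wedge\omega=\Delta u\,dV$, where $\Delta=\operatorname{div}\operatorname{grad}$.

\begin{lem}\label{loc}
There are a function $h>0$ on $U$ and local complex functions $b,\beta$ such that
\begin{gather}
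\gamma=\lambda\omega+h\omega_2,\qquad d\omega_2=0,\qquad\Gamma=b\,\theta^1+\beta\,\bar\theta^2,\label{l1}\\
d^c\ell=-2\alpha_1-\alpha_2 .\label{l2}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{K} we have $K=\diag(0,2f^2)$ on $U$. The integrand in \eqref{int} is a sum of two non-negative terms. Hence $\gamma''=0$ and $\det(r-\lambda I+K)=0$. A vector in the kernel of a sum of two positive semi-definite matrices lies in the kernel of each. So $r-\lambda I$ has the form $\diag(0,*)$. This gives the expression for $\gamma$, with $h\ge2f^2$.

It also shows that the positive semi-definite tensor $\Ric-\lambda g$ has zero trace on the real plane underlying $L_1$. This plane therefore lies in its kernel, and in particular $\Ric(e_1,e_1)=\Ric(e_1,e_2)=0$. By \eqref{ric20} and \eqref{gam}, these two equations and $\gamma''=0$ read
\[
D_{\bar2}N_{112}=0,\qquad D_{\bar2}N_{212}-D_{\bar1}N_{112}=0,\qquad D_{\bar2}N_{212}+D_{\bar1}N_{112}=0 .
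\]
So all three derivatives vanish. By \eqref{DN} we get $\Gamma(e_2)=0$, and the $(0,1)$-part of $d\ell-\ii(2\alpha_1+\alpha_2)$ is zero. As the $\alpha_j$ are real, the latter statement is \eqref{l2}.

From \eqref{str} and $\Gamma(e_2)=0$ we find
\[
d\omega_2=-\ii\,\Gamma(\bar e_1)\,\bar\theta^1\wedge\theta^1\wedge\bar\theta^2+\text{complex conjugate}.
\]
On the other hand, $d\gamma=0$ gives $d\omega_2=-d\log h\wedge\omega_2$. The two expressions have no monomial in common. Thus $d\omega_2=0$ and $\Gamma(\bar e_1)=0$.
\end{proof}

The metric need not be real analytic, so at this stage the complement of $U$ could be large. The next lemma shows that it is removable.

\begin{lem}\label{ext}
The set $M\setminus U$ has measure zero. The form $\omega_2$ extends to a smooth closed form on $M$, and the splitting $T^{1,0}=L_1\oplus L_2$ extends smoothly to $M$.
\end{lem}

\begin{proof}
The form $\omega_-=\omega-2\omega_2$ on $U$ is anti-self-dual and closed, hence harmonic, and it has constant length. By the Weitzenb\"ock formula, $|\nabla\omega_-|^2$ is pointwise at most a constant times $|R|$. As $M$ is compact, $R$, $\nabla\omega$ and $\xi$ are bounded. It follows that
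\[
D\omega_2=-\ii\,\Gamma\otimes(\theta^1\wedge\bar\theta^2)+\text{complex conjugate}
\]
is bounded on $U$. So $\Gamma$ is bounded, and by \eqref{diagR} so are $d\alpha_1$ and $d\alpha_2$. Differentiating \eqref{l2} and wedging with $\omega$, we obtain a constant $C$ with
\[
|\Delta\ell|\le C\quad\text{on }U .
\]

Let $F$ be a smooth function with $F=0$ on $(-\infty,-2]$, $F=1$ on $[-1,\infty)$ and $0\le F'\le2$. For $t>0$ the function $\zeta_t=F(\ell/t)$ has compact support in $U$, and
\[
\int_M|d\zeta_t|^2dV\le\frac2t\int_Ug(d\zeta_t,d\ell)\,dV=-\frac2t\int_U\zeta_t\,\Delta\ell\,dV\le\frac{2C}t\Vol(M).
\]
As $t\to\infty$, the functions $\zeta_t$ converge in $L^2$ to the characteristic function of $U$. This function therefore has zero weak derivative. Since $M$ is connected and $U\neq\emptyset$, it equals $1$ almost everywhere.

Consequently $\zeta_t\omega_-\to\omega_-$ and $d(\zeta_t\omega_-)=d\zeta_t\wedge\omega_-\to0$ in $L^2$. So $\omega_-$ is weakly closed on $M$. Being anti-self-dual, it is also weakly co-closed, and by elliptic regularity it extends smoothly. The same then holds for $\omega_2$. The Hermitian matrix of $\omega_2$ is an orthogonal projection of rank one on the dense set $U$, hence everywhere. This extends the splitting.
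\end{proof}

We now have a second closed form on $M$, and we integrate against it.

\begin{lem}\label{basic}
We have $\lambda=0$, and on $U$ both $d\alpha_1$ and $d\alpha_2$ are pointwise multiples of $\omega_2$.
\end{lem}

\begin{proof}
By \eqref{l1}, equation \eqref{str} becomes
\begin{equation}\label{str2}
d\theta^2=\beta\,\theta^1\wedge\bar\theta^2-\ii\alpha_2\wedge\theta^2 .
\end{equation}
Differentiate and wedge with $\bar\theta^2$. Using \eqref{str2} and its conjugate we get
\[
0=-|\beta|^2\theta^1\wedge\bar\theta^1\wedge\theta^2\wedge\bar\theta^2-d\alpha_2\wedge\omega_2 ,
\]
that is, $d\alpha_2\wedge\omega_2=|\beta|^2dV$. Also $\gamma\wedge\omega_2=\lambda\,dV$ by \eqref{l1}. Equations \eqref{l2} and \eqref{diagR} give $dd^c\ell=2\gamma+d\alpha_2$, so
\[
dd^c\ell\wedge\omega_2=(2\lambda+|\beta|^2)\,dV .
\]
Since $f^2=e^{2\ell}$ and $d\ell\wedge d^c\ell\wedge\omega_2\ge0$, it follows that on $U$
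\[
dd^c(f^2)\wedge\omega_2\ge2f^2(2\lambda+|\beta|^2)\,dV .
\]
By Lemma~\ref{ext} the left hand side is a smooth exact form on $M$, and $U$ has full measure. Stokes' theorem gives $\lambda=0$ and $\beta=0$.

Now \eqref{str2} reads $d\theta^2=-\ii\alpha_2\wedge\theta^2$, whence $d\alpha_2\wedge\theta^2=0$. By conjugation $d\alpha_2\wedge\bar\theta^2=0$ as well. So $d\alpha_2$ is a multiple of $\omega_2$, and so is $d\alpha_1=-h\omega_2-d\alpha_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lim}]
By Lemma~\ref{ext}, the line bundles $L_j$ and their curvature forms $\ii\,d\alpha_j$ are smooth on $M$. By Lemma~\ref{basic} the Euler characteristic is
\[
\chi(M)=c_1(L_1)\,c_1(L_2)=\frac1{4\pi^2}\int_Md\alpha_1\wedge d\alpha_2=0 .
\]
Since $b_2\ge1$, the equation $2-2b_1+b_2=0$ gives $b_1\ge2$. By Bochner's theorem $M$ has two linearly independent parallel vector fields. The curvature tensor is then supported on the plane orthogonal to them, and the sectional curvature of this plane is non-negative because $\Ric\ge0$. Hence the curvature operator is positive semi-definite, and in particular $R_{\bar1\bar221}\ge0$.

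But \eqref{R1} gives $R_{\bar1\bar221}=-f^2<0$ on $U$. This contradiction shows that $U$ is empty.
\end{proof}

\section{Proof of the Main Theorem}

We use two known results on a compact symplectic four-manifold $(M,\omega)$.
\begin{enumerate}
\item[(A)] If $c_1[\omega]>0$, then $M$ is diffeomorphic to a blow-up, at zero or more points, of $\CP^2$ or of an $S^2$-bundle over a surface (Liu~\cite{Liu}, Ohta--Ono~\cite{OO}).
\item[(B)] If $M$ is diffeomorphic to a del Pezzo surface, then $[\omega]$ is a K\"ahler class of some del Pezzo complex structure on $M$, and any two cohomologous symplectic forms on $M$ are related by a diffeomorphism (Li--Liu~\cite{LL}, McDuff~\cite{Mc}; see also~\cite{Sa}).
\end{enumerate}
The $k$-fold blow-up of $\CP^2$ has $c_1^2=9-k$, and that of an $S^2$-bundle over a surface of genus $p$ has $c_1^2=8(1-p)-k$. So (A) implies that $M$ is diffeomorphic to a del Pezzo surface whenever $c_1[\omega]>0$ and $c_1^2>0$.

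\begin{proof}[Proof of the Main Theorem]
Suppose that $\Ric\ge0$ and that $M$ is not K\"ahler. By Proposition~\ref{ric} and Lemma~\ref{heron},
\begin{equation}\label{deg}
2\pi c_1[\omega]=\int_M(\tr r+|N|^2)\,dV>0 .
\end{equation}
Theorem~\ref{ineq} gives $c_1^2\ge0$, and Theorem~\ref{lim} with $\lambda=0$ excludes equality. Hence $M$ is diffeomorphic to a del Pezzo surface.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
The Main Theorem shows that (a) implies (d). If (b) holds, then $\Ric\ge\lambda g$ for some $\lambda>0$. The integral in \eqref{deg} is then positive, and $c_1^2>0$ by Theorem~\ref{ineq}. So (b) implies (d).

If (d) holds, then by (B) and Yau's theorem~\cite{Yau} the class $[\omega]$ contains a K\"ahler form of positive Ricci curvature. By (B) again, a diffeomorphism pulls this form back to $\omega$. This gives (c), and (c) clearly implies (b).

Finally, (c) implies (a), as observed in~\cite{NNP}: perturb $J$ to a $C^2$-close non-integrable almost complex structure compatible with $\omega$.
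\end{proof}

\begin{proof}[Proof of Corollary~\ref{c2}]
The first statement holds because (a) implies (c) in Corollary~\ref{c1}.

An almost K\"ahler metric with $\Ric\ge0$ on $X_k$ induces an orientation with $b_+=1$. In the strict case this follows from \eqref{deg} and (A). In the K\"ahler case Bochner's formula makes every holomorphic two-form parallel, and a non-zero one is impossible since $X_k$ is not spin. Hence $c_1^2=9-k$, and Theorems~\ref{ineq} and~\ref{lim} show that $k\le9$ and that the metric is K\"ahler if $k=9$.

Conversely, Yau's theorem gives K\"ahler metrics with $\Ric\ge0$ on the del Pezzo surfaces. It does so also on a rational elliptic surface, which is diffeomorphic to $X_9$ and whose first Chern class is the pull-back of a positive class on $\CP^1$.
\end{proof}

Corollary~\ref{c1} and Theorem~\ref{ineq} also give

\begin{thm}
A compact almost K\"ahler four-manifold with $\Ric\ge\lambda g$, $\lambda>0$, satisfies
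\[
\Vol(M)\le\frac{2\pi^2c_1^2}{\lambda^2}\le\frac{18\pi^2}{\lambda^2}.
\]
The first inequality is an equality exactly for K\"ahler metrics with $\Ric=\lambda g$. Both are equalities for the Fubini--Study metric on $\CP^2$ with this Einstein constant.\qed
\end{thm}

\end{document}
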